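\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}

\title[Wave breaking for the periodic Novikov equation]{Wave breaking and global existence for the periodic Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a periodic solution of Novikov's equation in $H^s$, $s>5/2$, exists for all time if and only if its initial momentum does not change sign. The necessity of this condition follows from a local criterion valid for every $s>3/2$: if the initial momentum is continuous on some interval and takes both signs there, then the solution breaks in finite time, both forward and backward. The proof is a comparison argument based on a Floquet solution of the Lax pair.
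\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:nov}
u_t-u_{xxt}+4u^2u_x-3uu_xu_{xx}-u^2u_{xxx}=0,
\end{equation}
found by V. Novikov \cite{N}, is an integrable cubic relative of the Camassa-Holm equation. F. T\i\u{g}lay \cite{Ti} proved that its periodic Cauchy problem is locally well-posed in $H^s$ for $s>5/2$, and that for $s\geq3$ the solution is global if the initial momentum $m_0=u_0-u_0''$ does not change sign. We prove the converse. For $s>5/2$ every change of sign of $m_0$, however slight, makes the periodic solution break in finite time. No assumption is made on the size of the data or on the zero set of $m_0$.

In terms of the momentum and the derivative along the flow of $u^2$, equation \eqref{eq:nov} reads
\begin{equation}\label{eq:mom}
Dm=-3uu_xm,\qquad m=u-u_{xx},\quad D=\partial_t+u^2\partial_x .
\end{equation}
A. Hone and J. P. Wang \cite{HW} gave a matrix Lax pair for it. After a rescaling of the unknowns, and with the abbreviation $w=u_xf+\chi$, this pair is
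\begin{gather}
f_x=g,\qquad g_x=f+\lambda m\chi,\qquad \chi_x=mf,\label{eq:laxx}\\
Df=uw,\qquad Dg=-uu_xg+u^2f+u_xw,\qquad \lambda D\chi=ug-w.\label{eq:laxt}
\end{gather}
Among the conserved quantities found in \cite{HW} are
\begin{equation}\label{eq:cons}
\int(u^2+u_x^2)\,dx\qquad\text{and}\qquad\int\Big(u^4+2u^2u_x^2-\frac13u_x^4\Big)dx .
\end{equation}

The local theory of \cite{Ti} was extended to $s>3/2$ by A. Himonas and C. Holliman \cite{HH}, and well-posedness fails for $s<3/2$ \cite{HHK}. On the real line, global existence under the sign condition is proved in \cite{WY}, and sufficient conditions for breakdown are given in \cite{JN,CGLQ}. The model for a necessary and sufficient condition is H. McKean's theorem on the Camassa-Holm equation \cite{M1,M2}.

The work closest to ours is that of S. Liu, Z. Luo and Z. Yin \cite{LLY}, who recently showed that the sign condition is necessary for global existence in $H^s(\R)$, $s>5/2$. Their proof uses the unboundedness of the line. They show that in a global solution the energy to the left of a suitable trajectory tends to zero, and that intervals carrying momentum become arbitrarily long. Neither can happen on the circle, where the question has, to our knowledge, remained open.

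In section 2 we prove the breakdown criterion, theorem \ref{th:break}. It holds for all $s>3/2$ and requires only that $m_0$ be continuous and take both signs on some interval. The lifespan is bounded in terms of the restriction of $m_0$ to that interval and the $H^s$ norm of the data. The main step is a comparison principle, proposition \ref{prop:comp}, whose barriers are built from a Floquet solution of \eqref{eq:laxx}-\eqref{eq:laxt} with $\lambda$ large.

Some of the other ingredients have precedents. The study of breakdown through the Riccati equation for the slope and the Jacobian of the flow goes back to \cite{M1,M2}; see also S. Preston \cite{P}. Lower bounds that combine the conservation of $\int|m|^{2/3}dx$ with the monotonicity of $e^x(u-u_x)$, as in proposition \ref{prop:energy}, appear in \cite[Lemma 3.2]{LLY}. The first identity in \eqref{eq:N} below is a pointwise counterpart of the operator identity \cite[(2.12)]{LLY}.

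In section 3 we combine theorem \ref{th:break} with the known sufficiency of the sign condition to characterize the global periodic solutions (theorem \ref{th:global}), and we record some consequences.

\section{Breakdown of solutions in finite time}

We identify functions on $\T=\R/{\mathbb Z}$ with $1$-periodic functions on $\R$. With $\Lambda^2=1-\partial_x^2$, the Cauchy problem for \eqref{eq:nov} is
\begin{equation}\label{eq:cauchy}
u_t+u^2u_x=-\Lambda^{-2}\Big(\partial_x\big(u^3+\tfrac32uu_x^2\big)+\tfrac12u_x^3\Big),\qquad u(0)=u_0 .
\end{equation}

We first recall the facts that we need. Let $s>3/2$. By \cite{HH}, problem \eqref{eq:cauchy} is locally well-posed in $H^s(\T)$, with an existence time bounded below in terms of $s$ and $\|u_0\|_{H^s}$. Thus each $u_0\in H^s(\T)$ has a unique maximal solution $u\in C((-T_-,T_+),H^s)$. Moreover, if $u_0^k\to u_0$ in $H^s$ and $T<T_+$, then the solutions $u^k$ exist on $[0,T]$ for large $k$ and converge to $u$ in $C([0,T],H^s)$.

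Solutions satisfy
\begin{equation}\label{eq:pers}
\|u(t)\|_{H^s}\leq\|u_0\|_{H^s}\exp\Big(C_s\int_0^t\|u(t')\|_{C^1}^2\,dt'\Big),\qquad 0\leq t<T_+ .
\end{equation}
For $s>5/2$ this is shown in the proof of \cite[Proposition 2]{Ti}. It implies that a solution with smooth data is smooth as long as it exists. The same commutator estimate \cite{KP} gives \eqref{eq:pers} for smooth solutions and every $s>3/2$, and the general case follows by approximation.

For a smooth solution let $\eta$ be the flow of $u^2$, so that $\eta_t(t,\xi)=u^2(t,\eta(t,\xi))$ and $\eta(0,\xi)=\xi$. Then $\eta(t,\xi+1)=\eta(t,\xi)+1$, and \eqref{eq:mom} gives
\begin{equation}\label{eq:orbit}
\partial_t\log\eta_\xi=2(uu_x)\circ\eta,\qquad (m\circ\eta)\,\eta_\xi^{3/2}=m_0 .
\end{equation}
In particular the flow transports both the sign of $m$ and the measure $|m|^{2/3}dx$.

\begin{theorem}[Wave breaking]\label{th:break}
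Let $s>3/2$ and $u_0\in H^s(\T)$ with $\|u_0\|_{H^s}\leq A$. Suppose that on some open interval the distribution $m_0=\Lambda^2u_0$ equals a continuous function $\bar m$ that takes both positive and negative values. Then
\[
T_+\leq T_0\quad\text{and}\quad T_-\leq T_0,
\]
where $T_0<\infty$ depends only on $s$, $A$ and $\bar m$. The solution remains bounded, while $\|u_x(t)\|_\infty$ is unbounded as $t\to T_+$ and as $t\to-T_-$.
\end{theorem}

The idea of the proof is as follows. Along each trajectory $u_x$ solves a Riccati equation with quadratic term $-\frac12uu_x^2$. If $DY=uu_xY+u$, then $u_x+2/Y$ is a second solution of that equation. We construct such a $Y$ that stays positive on an interval which starts where $m>0$ and reaches slightly into the set where $m<0$. Positivity of $Y$ there forces the flow to compress an interval of negative momentum exponentially fast, and the conservation laws allow this only for a bounded time.

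In propositions \ref{prop:energy}--\ref{prop:comp} we assume that $3/2<s<2$ and that $u$ is a smooth solution on $[0,T_+)$ with $\|u_0\|_{H^s}\leq A$. Constants may depend on $s$ and $A$, and any further dependence is stated. They never depend on time or on higher norms of $u_0$. Since $H^s\subset C^1$, the conservation of \eqref{eq:cons} gives
\begin{equation}\label{eq:L4}
\|u(t)\|_\infty+\|u_x(t)\|_{L^4(\T)}\leq C .
\end{equation}
We write $E=u^2+u_x^2$ for the energy density.

\begin{proposition}[Length and energy of a transported interval]\label{prop:energy}
Suppose that $|m_0|\geq\varepsilon>0$ on an interval $I$ of length $\ell\in(0,1]$. There is a constant $c>0$, depending on $\varepsilon$ and $\ell$, such that for every $t\in[0,T_+)$ the interval $\eta(t,I)$ contains a measurable set $\Omega$ with
\begin{equation}\label{eq:Omega}
E\geq c\ \text{ on }\Omega,\qquad\int_\Omega|m|^{2/3}dx\geq c,\qquad\int_\Omega|m|\,dx\leq\frac1c .
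\end{equation}
Consequently
\begin{equation}\label{eq:length}
|\eta(t,I)|\geq c^5\qquad\text{and}\qquad\int_{\eta(t,I)}E\,dx\geq c^6 .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we assume $m_0>0$ on $I$. Fix $t$, let $x_0$ be the left endpoint of $\eta(t,I)$, and define $G=e^{x-x_0}(u-u_x)$ on this interval, whose length is at most $1$. Then $G_x=e^{x-x_0}m\geq m>0$ and $G^2\leq15E$. By \eqref{eq:L4} we also have $\int G^4dx\leq C$.

Since $G$ is increasing, $\int_{\{|G|\leq y\}}m\,dx\leq2y$ for every $y>0$. The inequalities of H\"older and Chebyshev therefore give
\[
\int_{\{|G|\leq y\}}m^{2/3}dx\leq(2y)^{2/3},\qquad
\int_{\{y<|G|\leq2y\}}m^{2/3}dx\leq(4y)^{2/3}(Cy^{-4})^{1/3}.
\]
Summing the second bound dyadically, we get $\int_{\{|G|>1/y\}}m^{2/3}dx\leq Cy^{2/3}$. By \eqref{eq:orbit}, the integral of $m^{2/3}$ over all of $\eta(t,I)$ is at least $\varepsilon^{2/3}\ell$. Hence, for a small $y$ independent of $t$, the set $\Omega=\{y\leq|G|\leq1/y\}$ satisfies $\int_\Omega m^{2/3}dx\geq\varepsilon^{2/3}\ell/2$. On this set $E\geq y^2/15$, and $\int_\Omega m\,dx\leq2/y$. This proves \eqref{eq:Omega}. Finally, \eqref{eq:length} follows from $(\int_\Omega m^{2/3})^3\leq|\Omega|(\int_\Omega m)^2$.
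\end{proof}

We now turn to the Lax pair, with $\lambda\geq1$. The system \eqref{eq:laxx} implies $w_x=uf+u_xg$. Using this and the commutation rule
\begin{equation}\label{eq:comm}
D\partial_x=\partial_xD-2uu_x\partial_x,
\end{equation}
one checks that the compatibility conditions of \eqref{eq:laxx} and \eqref{eq:laxt} reduce to \eqref{eq:mom}. So every solution of \eqref{eq:laxx} at $t=0$ extends uniquely to a smooth solution $\psi=(f,g,\chi)$ of both systems on $[0,T_+)\times\R$. Direct differentiation shows that the quadratic form $N=2fg-\lambda\chi^2$ satisfies
\begin{equation}\label{eq:N}
N_x=2(f^2+g^2),\qquad DN=2(u^2f^2+w^2).
\end{equation}
Thus $N$ is monotone in space and along the flow, whatever the sign of $m$.

\begin{proposition}[A positive Floquet solution]\label{prop:floquet}
For every $\lambda\geq1$ there are a number $\kappa>0$ and a solution $\psi$ of \eqref{eq:laxx}-\eqref{eq:laxt} such that $f,g,N>0$ everywhere and $\psi(t,x+1)=e^\kappa\psi(t,x)$. Moreover
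\begin{equation}\label{eq:kappa}
\kappa\leq C_0\lambda^{1/(2s-1)},
\end{equation}
with $C_0$ independent of $\lambda$.
\end{proposition}

\begin{proof}
Consider first $t=0$. The set $\{N\geq0\}\setminus\{0\}$ in $\R^3$ has two components, distinguished by the sign of $f+g$. Let $\mathcal C$ be the one on which $f+g>0$. By \eqref{eq:N}, a solution of \eqref{eq:laxx} that starts in $\mathcal C$ stays in $\mathcal C$ as $x$ increases. So the monodromy matrix maps $\mathcal C$ into itself. Brouwer's theorem, applied on the compact convex section $\mathcal C\cap\{f+g=1\}$, gives an eigenvector in $\mathcal C$ with a positive eigenvalue $e^\kappa$.

The corresponding solution lies in $\mathcal C$ for all $x\in\R$. Thus $N$ is nonnegative and strictly increasing on $\R$, which gives $N>0$ and $\kappa>0$. The Floquet relation persists for $t>0$ by uniqueness, and $N$ stays positive by \eqref{eq:N}. Since $2fg\geq N$, the functions $f$ and $g$ are positive everywhere.

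We prove \eqref{eq:kappa} at $t=0$. Divide $[0,1]$ into $n$ equal intervals $I_j=[x_j,x_{j+1}]$. On $I_j$ put
\[
\mu_j(x)=\int_{x_j}^xm_0,\qquad\rho_j=n+\lambda\max_{I_j}\mu_j^2,\qquad
\tilde g=g-\lambda\mu_j\chi+\frac\lambda2\mu_j^2f ,
\]
and let $\Phi=\rho_jf+\tilde g$. From $2f\tilde g=N+\lambda(\chi-\mu_jf)^2$ and $2fg=N+\lambda\chi^2$ we obtain $\tilde g>0$ and $g\leq2\tilde g+\lambda\mu_j^2f$. Hence $nf+g\leq2\Phi$, and \eqref{eq:laxx} gives
\[
\Phi_x=f+\Big(\rho_j+\frac\lambda2\mu_j^2\Big)g\leq\frac32\rho_j(nf+g)\leq3\rho_j\Phi .
\]
At $x_j$ we have $\Phi\leq(\rho_j/n)(nf+g)$. So across $I_j$ the function $nf+g$ grows by a factor of at most $2(\rho_j/n)e^{3\rho_j/n}\leq e^{4\rho_j/n}$. Multiplying these factors, we find
\begin{equation}\label{eq:kappa2}
\kappa\leq4n+\frac{4\lambda}n\sum_j\max_{I_j}\mu_j^2 .
\end{equation}

Now $\mu_j(x)=\int_{x_j}^xu_0-u_0'(x)+u_0'(x_j)$. Since $1/2<s-1<1$, the embedding $H^{s-1}(0,1)\subset C[0,1]$, applied to functions of mean zero and rescaled, gives
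\[
\max_{x\in I_j}|u_0'(x)-u_0'(x_j)|^2\leq Cn^{3-2s}\int_{I_j}\int_{I_j}\frac{|u_0'(x)-u_0'(y)|^2}{|x-y|^{2s-1}}\,dx\,dy .
\]
The double integrals add up to at most $C\|u_0\|_{H^s}^2$. Also $\sum_j(\int_{I_j}|u_0|)^2\leq n^{-1}\|u_0\|_{L^2}^2$. Thus \eqref{eq:kappa2} yields $\kappa\leq4n+C\lambda n^{2-2s}$, and the choice $n=\lceil\lambda^{1/(2s-1)}\rceil$ proves \eqref{eq:kappa}.
\end{proof}

From now on $\psi$ is this Floquet solution. Its growth rate along the flow is the periodic function
\[
\gamma=\frac12D\log N=\frac{u^2f^2+w^2}{N}\geq0 .
\]
We shall use the normalized quantities
\[
(U,W,X,\theta)=\frac1{\sqrt{2fg}}\big(uf,\ w,\ \chi,\ \sqrt N\big).
\]
The definitions of $N$, $w$ and $\gamma$ give
\begin{equation}\label{eq:norm1}
0<\theta\leq1,\qquad U^2+W^2=\theta^2\gamma,\qquad|X|\leq\lambda^{-1/2},
\end{equation}
\begin{equation}\label{eq:norm2}
u_x\sqrt{\frac f{2g}}=W-X,\qquad\frac{Ef}{2g}=U^2+(W-X)^2 .
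\end{equation}

\begin{proposition}[Choice of the spectral parameter]\label{prop:lambda}
Let $0<\delta<1$ and suppose that $m_0\geq\delta$ on $I=[\alpha-\delta,\alpha]$. There is a $\lambda\geq1$, depending only on $s$, $A$ and $\delta$, for which
\begin{equation}\label{eq:chi}
\chi(t,\eta(t,\alpha))>0\qquad\text{for }0\leq t<T_+
\end{equation}
and
\begin{equation}\label{eq:growth}
\int_{t_1}^{t_2}\gamma(t,\eta(t,\xi))\,dt\geq\frac{300}\lambda(t_2-t_1)-1
\end{equation}
for all $\xi\in\R$ and $0\leq t_1\leq t_2<T_+$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:chi} fails at some time $t$. Since $\chi_x=mf>0$ on $\eta(t,I)$, the function $p=-\sqrt\lambda\,\chi/\sqrt N$ is positive in the interior of this interval. Put $y=f/\sqrt N$, so that $g/\sqrt N=(1+p^2)/(2y)$. By \eqref{eq:laxx} and \eqref{eq:N},
\begin{align*}
-p_x=\sqrt\lambda\,my+p\,\frac{f^2+g^2}N
&\geq\sqrt\lambda\,my+\frac{p(1+p^2)^2}{4y^2}\\
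&\geq(\lambda/4)^{1/3}m^{2/3}p^{1/3}(1+p^2)^{2/3},
\end{align*}
where the last step uses $a_1+a_2\geq a_1^{2/3}a_2^{1/3}$. Separating variables and using \eqref{eq:orbit}, we obtain
\[
(\lambda/4)^{1/3}\delta^{5/3}\leq\int_0^\infty p^{-1/3}(1+p^2)^{-2/3}dp\leq3 .
\]
Hence \eqref{eq:chi} holds whenever $\lambda>108\,\delta^{-5}$.

For \eqref{eq:growth} let $R=g/f=(\log f)_x$. This function is positive and periodic, and its integral over a period is $\kappa$. By \eqref{eq:norm1} and \eqref{eq:norm2} we have $E/(2R)\leq2\gamma+2/\lambda$. Let $\Omega\subset\eta(t,I)$ be the set from proposition \ref{prop:energy}. H\"older's inequality gives
\[
\int_\Omega m^{2/3}dx\leq\Big(\int_\Omega\frac{m^{2/3}}R\,dx\Big)^{1/4}\kappa^{1/4}\Big(\int_\Omega m\,dx\Big)^{1/2}.
\]
Together with \eqref{eq:Omega} and \eqref{eq:orbit} this shows that, at every time,
\[
\int_I\Big(\gamma\circ\eta+\frac1\lambda\Big)m_0^{2/3}d\xi\geq\int_\Omega\frac E{4R}\,m^{2/3}dx\geq\frac{c^7}{4\kappa}.
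\]
We also have $\int_Im_0^{2/3}\leq(\int_Im_0)^{2/3}\leq(3\|u_0\|_{C^1})^{2/3}\leq C$. Denote the left side of \eqref{eq:growth} by $\Gamma(\xi)$ and put $\tau=t_2-t_1$. Integrating in time, we find a point $\xi_0\in I$ with $\Gamma(\xi_0)\geq(c_1/\kappa-1/\lambda)\tau$, where $c_1>0$ depends only on $s$, $A$ and $\delta$.

Periodicity carries this bound to every other trajectory. Indeed, let $\xi_0\leq\xi\leq\xi_0+1$. Since $N$ increases in $x$ and is multiplied by $e^{2\kappa}$ over a period,
\[
0\leq\frac12\log\frac{N(t,\eta(t,\xi))}{N(t,\eta(t,\xi_0))}\leq\kappa\qquad\text{for all }t .
\]
The increment of the middle expression from $t_1$ to $t_2$ is $\Gamma(\xi)-\Gamma(\xi_0)$. As $\Gamma$ is periodic, it follows that
\[
\Gamma(\xi)\geq\Big(\frac{c_1}\kappa-\frac1\lambda\Big)\tau-\kappa\qquad\text{for all }\xi\in\R .
\]

If $\tau\leq\lambda/300$, then \eqref{eq:growth} holds because $\gamma\geq0$. Otherwise $\kappa\leq300\kappa\tau/\lambda$, and \eqref{eq:growth} follows provided that $\kappa(301+300\kappa)\leq c_1\lambda$. Since $s>3/2$, the exponent in \eqref{eq:kappa} is less than $1/2$. So this condition holds for all $\lambda$ above a threshold that depends only on $s$, $A$ and $\delta$.
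\end{proof}

We come to the main step. Note that it makes no assumption on the sign of $u$, nor on the sign of $m_0$ to the right of $\alpha$.

\begin{proposition}[Comparison principle]\label{prop:comp}
Assume \eqref{eq:chi} and \eqref{eq:growth}. Let $Y_0$ be a smooth positive function on $(\alpha,\beta]$ that tends to $+\infty$ at $\alpha$ and satisfies
\begin{equation}\label{eq:Y0}
Y_0'+\frac12m_0Y_0^2\geq2\sqrt\lambda\,\frac g{\sqrt N}\Big|_{t=0}.
\end{equation}
Define
\[
\Theta(t,\xi)=\int_0^t(u\circ\eta)\,\eta_\xi^{-1/2}\,dt' .
\]
Then $\Theta(t,\xi)>-Y_0(\xi)$ for all $t\in[0,T_+)$ and $\xi\in(\alpha,\beta]$.
\end{proposition}

\begin{proof}
On the moving interval $S_t=\eta(t,(\alpha,\beta])$ define $Y$, $Z$ and $r$ by
\[
Y\circ\eta=\eta_\xi^{1/2}(Y_0+\Theta),\qquad Z=Y_x+\frac12mY^2,\qquad r=\frac{Z\sqrt N}{\sqrt\lambda\,g}.
\]
Hypothesis \eqref{eq:Y0} says that $r\geq2$ at $t=0$. The function $Y$ tends to $+\infty$ at the left endpoint of $S_t$, uniformly on compact time intervals. By \eqref{eq:orbit} we have $DY=uu_xY+u$. Then \eqref{eq:comm} and \eqref{eq:mom} give
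\[
DY_x=-uu_xY_x+(E-um)Y+u_x,\qquad D\big(\tfrac12mY^2\big)=-\tfrac12uu_xmY^2+umY,
\]
and therefore
\begin{equation}\label{eq:Z}
DZ=-uu_xZ+EY+u_x .
\end{equation}
We show that a lower bound for $r$ gives one for $Y$ by integration in space, and that the converse holds by integration in time.

\smallskip
{\em Integration in space.} Suppose that $Y>0$ and $r\geq1$ on $S_t$ at some time $t$. We claim that
\begin{equation}\label{eq:barrier}
Y>\sqrt{\lambda f/g}\qquad\text{on }S_t .
\end{equation}
Let $P=2f/Y-\chi-\sqrt{N/\lambda}$. From $r\geq1$ and $2fg\geq N$ we get $2fZ\geq\sqrt{\lambda N}$. Since $(2/Y)_x=m-2Z/Y^2$ and $\chi_x=mf$, the terms containing $m$ cancel in $P_x$, and
\[
P_x=\frac{2g}Y-\frac{2fZ}{Y^2}-\frac{f^2+g^2}{\sqrt{\lambda N}}
\leq-\frac1{\sqrt{\lambda N}}\Big(g-\frac{\sqrt{\lambda N}}Y\Big)^2\leq0 .
\]
By \eqref{eq:chi}, $P$ has a negative limit at the left endpoint of $S_t$. So $P<0$ on $S_t$, and
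\[
\frac{2f}Y<\chi+\sqrt{N/\lambda}\leq\sqrt{2(\chi^2+N/\lambda)}=2\sqrt{fg/\lambda}.
\]
This is \eqref{eq:barrier}.

\smallskip
{\em Integration in time.} Suppose that $Y\geq\sqrt{\lambda f/g}$ on $S_t$ for $0\leq t\leq t_*$. We claim that $r>1$ on $S_t$ for these $t$. By \eqref{eq:Z} and \eqref{eq:laxt},
\[
Dr=\frac{\sqrt N}{\sqrt\lambda\,g}\,EY+\frac{\sqrt N}{\sqrt\lambda\,g}\,u_x+r\Big(\gamma-\frac{u^2f+u_xw}g\Big).
\]
Using \eqref{eq:norm1}, \eqref{eq:norm2} and the lower bound for $Y$, we have
\begin{gather*}
\frac{\sqrt N}{\sqrt\lambda\,g}\,EY\geq\sqrt2\,\theta\,\frac{Ef}g\geq2\sqrt2\,\theta\,(\theta^2\gamma-2WX),\\
\frac{\sqrt N}{\sqrt\lambda\,g}\,u_x=\frac{2\theta}{\sqrt\lambda}(W-X),\qquad
\frac{u^2f+u_xw}g=2\theta^2\gamma-2WX .
\end{gather*}
Since $|W|\leq\sqrt\gamma$ and $|X|\leq\lambda^{-1/2}$, it follows that wherever $1\leq r\leq2$,
\[
Dr\geq\big(2\sqrt2\,\theta^3-2r\theta^2+r\big)\gamma-(4\sqrt2+2+2r)\sqrt{\frac\gamma\lambda}-\frac2\lambda .
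\]
The minimum over $\theta\geq0$ of the coefficient of $\gamma$ is $r-4r^3/27$, attained at $\theta=\sqrt2\,r/3$. For $1\leq r\leq2$ this is at least $22/27>3/4$. Hence, wherever $1\leq r\leq2$,
\begin{equation}\label{eq:Dr}
Dr\geq\frac34\gamma-12\sqrt{\frac\gamma\lambda}-\frac2\lambda\geq\frac\gamma2-\frac{146}\lambda .
\end{equation}
If $r$ reached the value $1$ on some trajectory, there would be times $t_1<t_2\leq t_*$ with $r=2$ at $t_1$, $r=1$ at $t_2$, and $1\leq r\leq2$ in between. Integrating \eqref{eq:Dr} and using \eqref{eq:growth} would then give $-1\geq-1/2$. This proves the claim.

\smallskip
{\em Conclusion.} The set of $t\in[0,T_+)$ for which \eqref{eq:barrier} holds contains $0$, by the first step. It is relatively open, because $Y\to+\infty$ at the left endpoint locally uniformly in time. Suppose that its complement is nonempty, and let $t_*>0$ be the least element of the complement. By continuity $Y\geq\sqrt{\lambda f/g}$ for $t\leq t_*$. The second step gives $r>1$ on $S_{t_*}$, and then the first step gives \eqref{eq:barrier} at $t_*$, a contradiction. So \eqref{eq:barrier} holds for all $t<T_+$. In particular $Y_0+\Theta>0$.
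\end{proof}

\begin{proof}[Proof of theorem \ref{th:break}]
The solution is bounded because its $H^1$ norm is conserved. If $T_+<\infty$, then \eqref{eq:pers} shows that $\|u_x\|_\infty$ is unbounded as $t\to T_+$. Since $u(-t,-x)$ is also a solution, it remains only to bound $T_+$.

Lowering $s$ does not shorten the lifespan, so we may assume $s<2$. By periodicity and the symmetry $u\mapsto-u$, we may also assume that the domain of $\bar m$ contains an interval $[a,b]$ with $b-a<1$ and $\bar m(a)>0>\bar m(b)$.

\smallskip
{\em Choice of constants.} Take $\delta>0$ such that $a+2\delta<b$ and $\bar m\geq2\delta$ on $[a,a+2\delta]$, and put $\alpha=a+\delta$. Let $\lambda$ be given by proposition \ref{prop:lambda}, and set
\[
\bar\kappa=C_0\lambda^{1/(2s-1)},\qquad B=4\delta^{-2}+1+2\sqrt{\lambda\bar\kappa}.
\]
Choose $\varepsilon>0$ with $2\varepsilon B^2\leq1$ and $\bar m(b)<-3\varepsilon$. Then $\varepsilon\leq\delta^4/32$. Let $\beta$ be the first point of $[a,b]$ at which $\bar m=-3\varepsilon$. Choose $\ell>0$ such that the interval $J=[\beta-3\ell,\beta]$ lies in $(a+2\delta,\beta]$ and $\bar m\leq-2\varepsilon$ on $J$. All these numbers depend only on $s$, $A$ and $\bar m$.

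\smallskip
{\em Smooth data.} We first bound the lifespan for every smooth $u_0$ such that
\begin{equation}\label{eq:class}
\|u_0\|_{H^s}\leq A\qquad\text{and}\qquad|m_0-\bar m|\leq\varepsilon\ \text{ on }[a,b].
\end{equation}
Such data satisfy
\[
m_0\geq\delta\ \text{ on }[a,a+2\delta],\qquad m_0\geq-4\varepsilon\ \text{ on }[a,\beta],\qquad m_0\leq-\varepsilon\ \text{ on }J .
\]
In particular \eqref{eq:chi} and \eqref{eq:growth} hold. With $g$ and $N$ evaluated at $t=0$, define on $(\alpha,\beta]$
\[
M(x)=\int_\alpha^xm_0,\qquad h(x)=\int_\alpha^x\Big(1+2\sqrt\lambda\,\frac g{\sqrt N}\Big),\qquad Y_0=\frac2M+h .
\]
The function $M$ is positive on $(\alpha,a+2\delta]$, and $M\geq\delta^2-4\varepsilon\geq\delta^2/2$ on $[a+2\delta,\beta]$. By \eqref{eq:N}, the integral of $g^2/N$ over a period is at most $\kappa\leq\bar\kappa$, so that $h\leq1+2\sqrt{\lambda\bar\kappa}$. Thus $Y_0$ is positive, tends to $+\infty$ at $\alpha$, and is at most $B$ on $[a+2\delta,\beta]$. Furthermore
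\[
Y_0'+\frac12m_0Y_0^2=2\sqrt\lambda\,\frac g{\sqrt N}+1+\frac12m_0\Big(Y_0^2-\frac4{M^2}\Big).
\]
The last term is nonnegative on $(\alpha,a+2\delta]$, and it is at least $-2\varepsilon B^2\geq-1$ on $[a+2\delta,\beta]$. So \eqref{eq:Y0} holds, and proposition \ref{prop:comp} gives
\begin{equation}\label{eq:Theta}
\Theta(t,\xi)>-B\qquad\text{for }\xi\in J,\ 0\leq t<T_+ .
\end{equation}

Next we differentiate the first identity in \eqref{eq:orbit} with respect to $\xi$ and integrate in time. Since $(uu_x)_x=E-um$ and $(m\circ\eta)\eta_\xi=m_0\eta_\xi^{-1/2}$, the result is
\[
\frac12\partial_\xi\log\eta_\xi=K-m_0\Theta,\qquad K(t,\xi)=\int_0^t(E\circ\eta)\,\eta_\xi\,dt'\geq0 .
\]
On $J$ we have $-4\varepsilon\leq m_0<0$, so \eqref{eq:Theta} gives $-m_0\Theta\geq-4\varepsilon B\geq-1$. Therefore
\begin{equation}\label{eq:logeta}
\partial_\xi\log\eta_\xi\geq2K-2\qquad\text{on }J .
\end{equation}

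Divide $J$ into consecutive intervals $J_1,J_2,J_3$ of length $\ell$. By \eqref{eq:length} there is a constant $c_2\in(0,1)$, depending only on $s,A,\varepsilon,\ell$, such that
\[
|\eta(t,J_1)|\geq c_2,\qquad\int_{J_2}K\,d\xi=\int_0^t\int_{\eta(t',J_2)}E\,dx\,dt'\geq c_2t .
\]
For $\xi\in J_1$ the interval $[\xi,\xi+2\ell]$ contains $J_2$ and lies in $J$. Integrating \eqref{eq:logeta} over it gives $\eta_\xi(t,\xi+2\ell)\geq e^{2c_2t-2}\eta_\xi(t,\xi)$. We integrate once more, over $\xi\in J_1$, and obtain
\[
1\geq|\eta(t,J_3)|\geq e^{2c_2t-2}\,|\eta(t,J_1)|\geq c_2\,e^{2c_2t-2}\qquad\text{for }0\leq t<T_+ .
\]
Hence
\begin{equation}\label{eq:lifespan}
T_+\leq\frac{2+\log(1/c_2)}{2c_2}.
\end{equation}

\smallskip
{\em General data.} Let $u_0$ be as in the theorem, and let $u_0^k$ be its convolutions with a sequence of standard nonnegative mollifiers. Then $u_0^k\to u_0$ in $H^s$ and $\|u_0^k\|_{H^s}\leq A$. Also $\Lambda^2u_0^k\to\bar m$ uniformly on $[a,b]$. So for large $k$ the datum $u_0^k$ satisfies \eqref{eq:class}, and its lifespan obeys \eqref{eq:lifespan}. For any $T<T_+$ the solutions $u^k$ exist on $[0,T]$ when $k$ is large. Therefore \eqref{eq:lifespan} holds for $u_0$ as well.
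\end{proof}

\section{Characterization of global solutions}

When $s>5/2$ the momentum is continuous on the whole circle, and theorem \ref{th:break} applies to all data that violate the sign condition. This leads to the following characterization. The implication from (i) to (ii) is known (see \cite{Ti} for $s\geq3$, and \cite{WY} for the line), and we include its short proof for completeness.

\begin{theorem}[Global existence]\label{th:global}
Let $u_0\in H^s(\T)$ with $s>5/2$ or, more generally, let $u_0\in H^s(\T)\cap C^2(\T)$ with $s>3/2$. Let $u$ be the maximal solution of \eqref{eq:cauchy}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda^2u_0\geq0$ on $\T$ or $\Lambda^2u_0\leq0$ on $\T$;
\item[(ii)] $u$ is global, that is, $u\in C(\R,H^s(\T))$;
\item[(iii)] at least one of $T_+$ and $T_-$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Since $m_0$ is continuous, theorem \ref{th:break} shows that (iii) implies (i).

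Assume (i), say with $m_0\geq0$. If $u_0$ is smooth, then $m\geq0$ at all times by \eqref{eq:orbit}. Hence
\[
(u\pm u_x)(t,x)=\int_0^\infty e^{-y}\,m(t,x\pm y)\,dy\geq0,
\]
and so $|u_x|\leq u\leq C\|u_0\|_{H^1}$. Mollification preserves the sign of $m_0$, so by continuous dependence this bound holds for general $u_0$ throughout the interval of existence. Then \eqref{eq:pers} gives $T_+=\infty$. Applying the same argument to $u(-t,-x)$ gives $T_-=\infty$.
\end{proof}

\begin{remark}\rm
The solution with $u_0=1+k\cos2\pi x$ is global exactly when $|k|\leq1/(1+4\pi^2)$. So breakdown occurs even for analytic data with $|u_0'|<u_0$ everywhere. The integral formula above also shows that nonzero data satisfying (i) vanish nowhere. Thus for $s>5/2$ every nonzero datum that has a zero, and in particular every nonzero datum of mean zero, breaks in finite time.
\end{remark}

\begin{remark}\rm
For $s>5/2$ the data with global solutions form a closed subset of $H^s(\T)$ with nonempty interior, by theorem \ref{th:global}. For $3/2<s\leq5/2$, on the other hand, the data that break are dense. To see this, let
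\[
\varphi_n(x)=(\log n)^{-3/4}\sum_{1\leq j\leq n,\ j\text{ odd}}\frac{\cos2\pi jx}j .
\]
Then $\varphi_n\to0$ in $H^{1/2}$, while $\varphi_n(0)=-\varphi_n(1/2)\to\infty$. For any smooth $u_0$ the data $u_0+\Lambda^{-2}\varphi_n$ converge to $u_0$ in $H^{5/2}$, and theorem \ref{th:break} applies to them when $n$ is large.
\end{remark}

\begin{remark}\rm
For $3/2<s\leq5/2$ there are data whose momentum changes sign, but does not do so within any interval on which it is continuous. Our results do not cover these data, and we do not know whether all of them break.
\end{remark}

\end{document}
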